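# A limit formula for plus-pure thresholds and the classification of BCM-regular diagonal hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which diagonal hypersurfaces in mixed characteristic are BCM-regular, for all primes, exponents and ramification indices, and we compute their plus-pure thresholds. For Fermat hypersurfaces over $W(k)$ the answer consists of three inequalities. The main tool is a limit formula for the plus-pure threshold of an arbitrary element of a complete regular local ring with perfect residue field. It also shows that polynomials with affinely independent exponents have rational plus-pure threshold.

## 1. Introduction

Throughout, $k$ is a perfect field of characteristic $p>0$ and $W=W(k)$. We let $V$ be a complete discrete valuation ring of mixed characteristic with residue field $k$, uniformizer $\pi$ and absolute ramification index $r$. We write $y_+=\max(y,0)$ and $\mathbb N=\{0,1,\dots\}$.

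Let $R$ be a complete Noetherian local domain of mixed characteristic, with absolute integral closure $R^+$. A *BCM $R^+$-algebra* is an $R^+$-algebra on which every system of parameters of $R$ is a regular sequence, with nonzero quotient. The ring $R$ is *$+$-regular* if $R\to R^+$ is pure. It is *BCM-regular* [MS] if $R\to B$ is pure for every perfectoid BCM $R^+$-algebra $B$. It is *perfectoid pure* if it has a pure map to a perfectoid ring.

If $(S,\mathfrak m)$ is complete and regular and $0\ne f\in\mathfrak m$, the *plus-pure threshold* [CPQ] is
$$\operatorname{ppt}(f)=\inf\{t\in\mathbb Q_{\ge0}: f^t\in\mathfrak mS^+\}.$$

### 1.1. Previous results

For $d,n\ge2$ put $R_{d,n}=W[[x_0,\dots,x_n]]/(x_0^d+\dots+x_n^d)$. Yamaguchi [Ya, Theorem 1.1] proved the following.

- $R_{d,n}$ is BCM-regular if $d\le\min(n,p)$. It is also BCM-regular if $d\le n$ and, for some $1\le a\le p-1$, either $n=\lfloor (p^2-1)/a\rfloor$ or $an\in\{p^2-p,\ p^2-p-1,\ p^2-a-1\}$.
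- $R_{d,n}$ is not $+$-regular if $d>n$, if $d\ge p^2$, or if $\lceil p^2/(a+1)\rceil\le d\le n\le\lfloor (p^2-p-1)/a\rfloor-1$ for some $1\le a\le p-1$.

This settles $p=2,3$. For $p=5$ he left open the cases $(d,n)=(21,21),(21,22),(22,22)$. He also classified the BCM-regular diagonal hypersurfaces over $\mathbb Z_2$, gave a lower bound for thresholds of diagonal polynomials over $\mathbb Z_p$, and proved $\operatorname{ppt}(x^a+y^b)=1/a+1/b$.

Yoshikawa [Yo1, Yo2] gave sufficient conditions for perfectoid purity and BCM-regularity, using quasi-$F$-splittings and splitting-order sequences. His results on smooth hypersurfaces [Yo3] show that $R_{d,n}$ is BCM-regular if $p\nmid d$, $d\le n$ and $(n+1-d)p^2+(p-n)d+n+1>0$.

Equations involving $p$ are studied in [CPQ, BJP]. In particular, [BJP, Theorems C and E] prove that
$$1-\tfrac1p\le\operatorname{ppt}(p^3+x^3+y^3)\le1-\tfrac1{p^2}\quad(p\equiv2 \bmod 3),\qquad \operatorname{ppt}(p^p+x^p)>\tfrac1p\quad(p>2).$$
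A general theory of perfectoid pure thresholds is developed in [CFM]. To my knowledge, neither a classification for all primes nor a general formula for thresholds of diagonal polynomials was known.

### 1.2. New results

**Theorem A.** *Let $d,n\ge2$, $a=\lfloor (p^2-1)/d\rfloor$ and $b=\lfloor (p^3-1)/d\rfloor$. Then $R_{d,n}$ is BCM-regular if and only if it is $+$-regular, and this holds if and only if*
$$d\le n,\qquad (n+1)a\ge p^2-p,\qquad (n+1)(pa+b)\ge 2p^3-p^2-p.$$

For $p=5$ and $d\in\{21,22\}$ we have $a=1$ and $b=5$. So all three of Yamaguchi's open cases are BCM-regular. The third inequality is a new obstruction: for $p=7$, the ring $R_{43,43}$ is not $+$-regular, although $R_{42,42}$ and $R_{44,44}$ are BCM-regular.

Theorem A is a special case of the following classification.

**Theorem B.** *Let $n\ge2$, $d_0,\dots,d_n\ge2$ and $a_i\in V^\times$. Put*
$$R=V[[x_0,\dots,x_n]]\Big/\Big(\sum_{i=0}^n a_ix_i^{d_i}\Big),\qquad 
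\Theta=\sum_{e\ge1}\frac1{p^e}\Big(p^e-1-\sum_{i=0}^n\Big\lfloor\frac{p^e-1}{d_i}\Big\rfloor\Big)_+ .$$

1. *$R$ is BCM-regular if and only if it is $+$-regular, and this holds if and only if $\sum_i1/d_i>1$ and $r\Theta<1$.*
2. *If $V=W$, then $R$ is perfectoid pure if and only if every partial sum of $\Theta$ is less than $1$.*

The test in (1) is finite, since the $e$-th summand vanishes once $p^e(\sum_i1/d_i-1)\ge n$.

**Theorem C.** *Let $S=V[[x_1,\dots,x_n]]$ and $f=\sum_{i=1}^n a_ix_i^{d_i}$, with $n,d_i\ge2$ and $a_i\in V^\times$. Put*
$$\lambda=\sum_{i=1}^n\frac1{d_i},\qquad 
\Psi(t)=\sum_{e\ge0}\frac1{p^e}\Big(\lfloor p^et\rfloor-\sum_{i=1}^n\Big\lfloor\frac{p^e-1}{d_i}\Big\rfloor\Big)_+ .$$
*Let $B$ be $S^+$ or any BCM $S^+$-algebra. For every rational $t\ge0$,*
$$f^t\notin\mathfrak mB\iff t<\lambda\ \text{ and }\ r\Psi(t)<1.$$
*Hence $\operatorname{ppt}(f)=\min\{\lambda,\ \inf\{t:r\Psi(t)\ge1\}\}$. In particular, $\operatorname{ppt}(f)=\min(1,\lambda)$ if $r(n-1)\le p-1$.*

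This is the mixed-characteristic counterpart of Hernández's formula [He] for $F$-pure thresholds.

These results follow from a formula valid for every $f$. Let $(S,\mathfrak m)$ be any complete regular local ring of mixed characteristic with residue field $k$. A regular system of parameters gives a presentation
$$S=A/(\xi),\qquad A=W[[z_1,\dots,z_N]],$$
where $\xi\notin pA$ and the constant term of $\xi$ is $p$ times a unit. Let $\varphi$ be the Frobenius lift of $A$ with $\varphi(z_i)=z_i^p$. For $F\in A$ and $m\ge0$ define
$$P_m(F)=\sum_{\substack{\mu_j\in\mathbb N\\ \mu_0+p\mu_1+p^2\mu_2+\dots=m}}\ \prod_{j\ge0}
\frac{\varphi^j(F)^{\mu_j}\,\varphi^j(\xi)^{\lfloor m/p^j\rfloor-\mu_j}}{p^{j\mu_j}\,\mu_j!}.\tag{1}$$
We will see that $P_m(F)\in A$.

**Theorem D.** *Let $0\ne f\in\mathfrak m$ and let $F\in A$ be any lift of $f$. For $e\ge1$ put*
$$\nu_e=\max\{m: P_m(F)\notin(p,z_1^{p^e},\dots,z_N^{p^e})\}.$$
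*Then $|\operatorname{ppt}(f)-\nu_e/p^e|<2p/e$. In particular $\operatorname{ppt}(f)=\lim_e\nu_e/p^e$.*

Thus the usual formula for $F$-thresholds [MTW] holds in mixed characteristic once $f^m$ is replaced by $P_m(F)$. Theorem 3.4 extends this to all $\mathfrak m$-primary ideals.

For $\alpha\in\mathbb Z[1/p]_{\ge0}^s$ write $|\alpha|=\sum_i\alpha_i$ and
$$c_e(\alpha)=\lfloor p^e|\alpha|\rfloor-\sum_i\lfloor p^e\alpha_i\rfloor,\qquad \kappa(\alpha)=\sum_{e\ge0}\frac{c_e(\alpha)}{p^e}.$$
The integer $c_e(\alpha)\in\{0,\dots,s-1\}$ is the carry into the $e$-th place when the $\alpha_i$ are added in base $p$. It vanishes for $e\gg0$.

**Theorem E.** *Let $f=\sum_{i=1}^s a_i\pi^{b_i}x^{u_i}$ lie in the maximal ideal of $V[[x_1,\dots,x_n]]$, where $a_i\in V^\times$, $b_i\in\mathbb N$, and $u_1,\dots,u_s\in\mathbb N^n$ are affinely independent. Call $\alpha\in\mathbb Z[1/p]_{\ge0}^s$ feasible if*
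$$\sum_i\alpha_iu_{ij}<1\quad(1\le j\le n),\qquad \sum_i\alpha_ib_i+r\kappa(\alpha)<1.$$
*Then $\operatorname{ppt}(f)=\sup\{|\alpha|:\alpha\text{ feasible}\}$. This number is rational and can be computed by a finite algorithm.*

This covers every $p^a+x^b$. In Section 7 we deduce that, over $W$,
$$\operatorname{ppt}(p^3+x^3+y^3)=1-\frac{p+1}{3p^2}\quad(p\equiv2\bmod3),\qquad \operatorname{ppt}(p^p+x^p)=\frac{2p-3}{p(p-1)}.$$

**Sources of the ideas.** Formula (1) comes from the Artin–Hasse exponential and Dwork's integrality argument. It is modelled on prismatic envelopes [BS] and on $q$-divided powers and $q$-factorials [Pr, ALB]. Frobenius lifts were used for these questions in [Yo1, Yo2, Ya]. The reduction of Theorem B(1) to a statement about $f^{1-1/d_0}$ is taken from [Ya, Proposition 2.7].

## 2. The elements $P_m(F)$

Let $D$ be a $p$-torsion-free $\mathbb Z_{(p)}$-algebra with a Frobenius lift $\varphi$. For $w\in D$ define $H_m(w)\in D[1/p]$ by
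$$\sum_{m\ge0}H_m(w)T^m=\exp\Big(\sum_{j\ge0}\varphi^j(w)\frac{T^{p^j}}{p^j}\Big).$$

**Lemma 2.1 (Dwork).** *$H_m(w)\in D$ for all $m$.*

*Proof.* Call the series $G(T)$, and let $G^\varphi$ be obtained by applying $\varphi$ to its coefficients. Then
$$G(T)^p=G^\varphi(T^p)\exp(pwT),\qquad \exp(pwT)\in1+pTD[[T]].$$
Let $m\ge1$ and suppose that $G_0=\sum_{i<m}H_i(w)T^i$ lies in $D[T]$. The coefficient of $T^m$ on the left is $pH_m(w)$ plus that of $G_0^p$. On the right it lies in $D$ and is congruent modulo $p$ to that of $G_0^\varphi(T^p)$. Since $G_0^p\equiv G_0^\varphi(T^p)\pmod p$, we get $pH_m(w)\in pD$. ∎

Put
$$\langle m\rangle=\prod_{j\ge0}\varphi^j(\xi)^{\lfloor m/p^j\rfloor}\in A.$$
If $l_1+\dots+l_s\le m$, then $\langle m\rangle/(\langle l_1\rangle\cdots\langle l_s\rangle)$ is a monomial in the $\varphi^j(\xi)$ with nonnegative exponents.

Suppose now that $D$ is also an $A$-algebra, compatibly with $\varphi$. Formula (1) defines $P_m(F)\in D[1/p]$ for $F\in D$. If $\xi$ is invertible in $D$, expanding the exponential gives
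$$P_m(F)=\langle m\rangle H_m(F/\xi).\tag{2}$$

**Lemma 2.2.** *For $F,G,w,Y\in D$ with $\varphi(Y)=Y^p$, we have*
$$P_m(F+G)=\sum_{i=0}^m\frac{\langle m\rangle}{\langle i\rangle\langle m-i\rangle}P_i(F)P_{m-i}(G),\tag{3}$$
$$P_m(F+\xi w)=\sum_{i=0}^m\frac{\langle m\rangle}{\langle i\rangle}P_i(F)H_{m-i}(w),\tag{4}$$
$$P_m(YF)=Y^mP_m(F).\tag{5}$$

*Proof.* Identity (5) is immediate from (1). The other two are polynomial identities over $\mathbb Q$ in the iterates under $\varphi$ of $F,G,w,\xi$. We may therefore treat these iterates as indeterminates and invert the $\varphi^j(\xi)$. Both identities then follow from (2) and $H_m(w+w')=\sum_iH_i(w)H_{m-i}(w')$. ∎

**Lemma 2.3.** *If $F\in A$, then $P_m(F)\in A$. If $F\in A^\times$, then $P_m(F)\in A^\times$.*

*Proof.* The lift $\varphi$ extends to the localization $A_{(p)}$, in which $\xi$ is a unit. By (1), (2) and Lemma 2.1, we have $P_m(F)\in A[1/p]\cap A_{(p)}=A$.

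Let $F$ be a unit, and set all $z_i=0$ in (1). Each $\varphi^j(F)$ becomes a unit of $W$, and each $\varphi^j(\xi)$ has valuation $1$. Since $\sum_{j\ge0}\lfloor m/p^j\rfloor=m+v_p(m!)$, the term indexed by $\mu$ has valuation
$$\Big(m-\sum_j(j+1)\mu_j\Big)+\Big(v_p(m!)-\sum_jv_p(\mu_j!)\Big).$$
The first bracket is nonnegative because $j+1\le p^j$. For the second,
$$v_p(m!)\ge\sum_jv_p((p^j\mu_j)!)\ge\sum_jv_p(\mu_j!),$$
and the last inequality is strict if $\mu_j>0$ for some $j\ge1$. So the term with $\mu_0=m$ has valuation $0$, and all the others have positive valuation. The constant term of $P_m(F)$ is therefore a unit. ∎

## 3. The limit formula

Let $C$ be the $p$-adic completion of $S^+$. We use two known facts.

- $C$ is perfectoid [BIM, Example 3.8]. Hence the kernel of Fontaine's map $\theta:W(C^\flat)\to C$ is a principal ideal $(\eta)$, and $p,\eta$ lie in the Jacobson radical of $W(C^\flat)$ [BS, Theorem 3.10].
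- For a complete Noetherian local domain $R$ of mixed characteristic, the $p$-adic completion of $R^+$ is a BCM $R^+$-algebra [Bh, Corollary 5.17].

Let $\sigma_0:A\to S\subset S^+$ be the quotient map. Since $k$ is perfect, $A\cong\varphi(A)[Z_1,\dots,Z_N]/(Z_i^p-z_i^p)$. By choosing $p$-th roots successively we obtain ring maps
$$\sigma_e:A\to S^+,\qquad \sigma_{e+1}\circ\varphi=\sigma_e.$$
Fix $0\neq f\in\mathfrak m$, a lift $F\in A$, and a compatible system of roots $f^{1/p^e}\in S^+$.

**Proposition 3.1.** *Let $q=p^e$, $m\ge0$ and $h\ge1$. In $S^+/p^hS^+$ we have*
$$f^{m/q}\in\Big(\sigma_e\Big(\frac{\langle m\rangle}{\langle i\rangle}P_i(F)\Big):0\le i\le m\Big),\tag{6}$$
$$\sigma_e(P_m(F))\in\Big(\sigma_e\Big(\frac{\langle m\rangle}{\langle i\rangle}\Big)f^{i/q}:0\le i\le m\Big).\tag{7}$$

*Proof.* The $p$-adic completion of $\varinjlim(A,\varphi)$ is $W(\Lambda)$, where $\Lambda$ is the perfection of $A/p$, and $\varphi$ induces the Witt vector Frobenius on it. The maps $\sigma_e$ define a ring map $W(\Lambda)\to C$. By the adjunction between Witt vectors and tilting, it equals $\theta\circ W(g)$ for a ring map $g:\Lambda\to C^\flat$. Thus $D=W(C^\flat)$ is a $p$-torsion-free $A$-algebra, compatibly with $\varphi$, and the composite of $A\to D$ with $\theta\circ\varphi^{-e}$ is $\sigma_e$.

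We claim that $\ker\theta=\xi D$. Write $\xi=\eta u$ in $D$, and put $\delta(y)=(\varphi(y)-y^p)/p$. The constant term of $\delta(\xi)\in A$ is a unit, so $\delta(\xi)$ is a unit. Also $\delta(\eta u)\equiv u^p\delta(\eta)$ modulo $(p,\eta)$. Hence $u$ is a unit, proving the claim.

Let $Y\in D$ be the Teichmüller lift of $(f,f^{1/p},\dots)\in C^\flat$. Then $\varphi(Y)=Y^p$ and $\theta(\varphi^{-e}Y)=f^{1/q}$. Since $\theta(Y)=f=\theta(F)$, we have $Y=F+\xi w$ for some $w\in D$. By (4) and (5),
$$P_m(1)Y^m=\sum_{i=0}^m\frac{\langle m\rangle}{\langle i\rangle}P_i(F)H_{m-i}(w),\qquad
P_m(F)=\sum_{i=0}^m\frac{\langle m\rangle}{\langle i\rangle}P_i(1)Y^iH_{m-i}(-w).$$
By Lemmas 2.1 and 2.3, all factors lie in $D$ and $P_m(1)$ is a unit. Apply $\theta\circ\varphi^{-e}$ and use $C/p^hC=S^+/p^hS^+$. ∎

For the rest of this section, $B$ is $S^+$ or a BCM $S^+$-algebra, and $J$ is an ideal of $S$ with $\mathfrak m^h\subset J\subset\mathfrak m$. Let $\widetilde J\subset A$ be the preimage of $J$, and put $J_e=\varphi^e(\widetilde J)A$. In particular
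$$\mathfrak m_e=(p,z_1^{p^e},\dots,z_N^{p^e}),\qquad \mathfrak m_e^h\subset J_e,\qquad \sigma_e(J_e)B=JB.$$
Since $p^h\in J$, the containments (6) and (7) hold in $B/JB$.

**Lemma 3.2.** *If $G\in A$ and $\sigma_e(G)\in JB$, then $G\in J_e$.*

*Proof.* Replacing $S^+$ by $C$ if necessary, we may assume $B$ is BCM. The map $\sigma_e$ factors through $S_e=A/(\varphi^e\xi)$. This is a regular local ring with regular system of parameters $z_1,\dots,z_N$.

The elements $\sigma_e(z_i)$ form a regular sequence on $B$, with nonzero quotient, because their $p^e$-th powers do. Hence $k\otimes_{S_e}B\ne0$ and $\operatorname{Tor}_1^{S_e}(k,B)=0$. By induction on length, $\operatorname{Tor}_1^{S_e}(-,B)$ vanishes on modules of finite length.

Suppose $G\notin J_e$, and let $M$ be the nonzero $S_e$-submodule of $A/J_e$ generated by $G$. Then $M\otimes_{S_e}B$ injects into $B/JB$ and surjects onto $k\otimes_{S_e}B$. So $\sigma_e(G)\notin JB$. ∎

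For $e\ge1$ let $\ell_e=p^s$, where $s$ is the least nonnegative integer with $(s+1)p^s\ge p^e$.

**Lemma 3.3.** *We have $\ell_e/p^e<2p/e$. If $m-i\ge h\ell_e$, then $\langle m\rangle/\langle i\rangle\in J_e$.*

*Proof.* From $p^{2s}\ge(s+1)p^s\ge p^e$ we get $s\ge e/2$. Minimality gives $sp^{s-1}<p^e$. Hence $\ell_e/p^e<p/s\le2p/e$.

Modulo $p$ we have $\langle\ell_e\rangle\equiv\xi^{(s+1)p^s}$, which is a multiple of $\xi^{p^e}\equiv\varphi^e(\xi)$. So $\langle\ell_e\rangle\in\mathfrak m_e$. Finally, $\langle\ell_e\rangle^h$ divides $\langle m\rangle/\langle i\rangle$. ∎

Put $\operatorname{ppt}_B^J(f)=\inf\{t\in\mathbb Q_{\ge0}:f^t\in JB\}$, a BCM-threshold in the sense of [RV]. It is at most $h$. Theorem D is the case $J=\mathfrak m$, $h=1$, $B=S^+$ of the next result.

**Theorem 3.4.** *For $e\ge1$ the number $\nu_e^J=\max\{m:P_m(F)\notin J_e\}$ exists, and*
$$\Big|\operatorname{ppt}_B^J(f)-\frac{\nu_e^J}{p^e}\Big|\le\frac{h\ell_e}{p^e}<\frac{2hp}{e}.$$
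*In particular $\operatorname{ppt}^{\mathfrak m}_B(f)=\operatorname{ppt}(f)$ for every such $B$.*

*Proof.* Write $c=\operatorname{ppt}_B^J(f)$ and $q=p^e$.

Let $m\ge qc+h\ell_e$. For each $i\le m$, either $i>qc$, so that $f^{i/q}\in JB$, or $m-i\ge h\ell_e$. By (7) and Lemma 3.3, $\sigma_e(P_m(F))\in JB$. Lemma 3.2 gives $P_m(F)\in J_e$. As $P_0(F)=1$, the maximum $\nu_e^J$ exists, and $\nu_e^J<qc+h\ell_e$.

Now let $m=\nu_e^J+h\ell_e$. For each $i\le m$, either $i>\nu_e^J$, so that $P_i(F)\in J_e$, or $m-i\ge h\ell_e$. By (6) and Lemma 3.3, $f^{m/q}\in JB$. Thus $qc\le\nu_e^J+h\ell_e$. ∎

## 4. Proof of Theorem E

For $S=V[[x_1,\dots,x_n]]$ take $A=W[[\tau,x_1,\dots,x_n]]$ with $\tau\mapsto\pi$, and let $\xi\in W[\tau]$ be the Eisenstein polynomial of $\pi$. Then $\varphi^j(\xi)\equiv\tau^{rp^j}\pmod p$. For $l\in\mathbb N^s$ with $|l|\le m$ this gives
$$\frac{\langle m\rangle}{\prod_i\langle l_i\rangle}\equiv\tau^{r\,\omega(m,l)}\pmod p,\qquad 
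\omega(m,l)=\sum_{j\ge0}p^j\Big(\Big\lfloor\frac m{p^j}\Big\rfloor-\sum_i\Big\lfloor\frac{l_i}{p^j}\Big\rfloor\Big).\tag{8}$$
Every summand of $\omega(m,l)$ is nonnegative.

**The formula.** Lift $f$ to $F=\sum_i\epsilon_i\tau^{b_i}x^{u_i}$ with $\epsilon_i\in W[[\tau]]^\times$. By (3) and (5),
$$P_m(F)=\sum_{|l|=m}\Big(\prod_iP_{l_i}(\epsilon_i)\Big)\frac{\langle m\rangle}{\prod_i\langle l_i\rangle}\;\tau^{\sum_il_ib_i}\,x^{\sum_il_iu_i}.\tag{9}$$
Each $P_{l_i}(\epsilon_i)$ is a unit of $W[[\tau]]$ by Lemma 2.3. By affine independence, distinct $l$ with $|l|=m$ give distinct monomials in $x$. So there is no cancellation in (9).

Let $q=p^e$. It follows that $P_m(F)\notin\mathfrak m_e$ if and only if some $l$ with $|l|=m$ satisfies
$$\sum_il_iu_{ij}<q\quad(1\le j\le n),\qquad \sum_il_ib_i+r\,\omega(m,l)<q.\tag{10}$$

Put $\alpha=l/q$. The summands of $\omega(m,l)$ with $j\le e$ add up to $q\kappa(\alpha)$, so (10) implies that $\alpha$ is feasible. Conversely, let $\alpha$ be feasible. Each $\alpha_i$ is less than $1$, since $(b_i,u_i)\neq0$. Also $c_0(\alpha)=0$, since $\kappa(\alpha)<1$. Hence $|\alpha|<1$, the summands with $j>e$ vanish, and (10) holds. Therefore
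$$\nu_e/q=\max\{|\alpha|:\alpha\in q^{-1}\mathbb N^s\text{ feasible}\},$$
and Theorem D gives the formula.

**Rationality.** Let $\alpha\in p^{-E}\mathbb N^s$ with $|\alpha|<1$. Let $\alpha_i^{(e)}$ and $\gamma_e$ be the $e$-th digits of the terminating base-$p$ expansions of $\alpha_i$ and $|\alpha|$. The carries $c_e=c_e(\alpha)$ and the digits $\gamma_e$ are characterized by
$$c_0=c_E=0,\qquad c_e+\sum_i\alpha_i^{(e)}=\gamma_e+pc_{e-1}\quad(1\le e\le E).$$
Define integers $\rho_{j,e}$, for $0\le j\le n$, by $\rho_{j,0}=1$ and
$$\rho_{0,e}=p\rho_{0,e-1}-\sum_ib_i\alpha_i^{(e)}-rc_e,\qquad \rho_{j,e}=p\rho_{j,e-1}-\sum_iu_{ij}\alpha_i^{(e)}\quad(j\ge1).$$
Then $\alpha$ is feasible if and only if all $\rho_{j,e}$ are positive. The amount subtracted at each step lies between $0$ and an integer $M\ge1$ independent of $\alpha$ and $e$. Once $\rho_{j,e}\ge M$, this remains true for all later $e$.

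The finitely many tuples $(c_e,(\min(\rho_{j,e},M))_j)$ with all $\rho_{j,e}>0$ are therefore the states of a nondeterministic finite automaton. At each step it reads $\gamma_e$ and guesses $c_e$ and the $\alpha_i^{(e)}$. Its accepting states are those with carry $0$. It accepts $\gamma_1\dots\gamma_E$ exactly when $0.\gamma_1\dots\gamma_E=|\alpha|$ for some feasible $\alpha\in p^{-E}\mathbb N^s$.

Make the automaton deterministic, and keep only the states that lie on a path from the initial state to an accepting state. Every remaining state has an outgoing edge, since accepted words can be extended by $0$. Starting at the initial state, always follow the edge with the largest digit. This produces an eventually periodic infinite word. It is lexicographically at least every accepted word padded with zeros, and each of its prefixes extends to an accepted word. Its value is thus the supremum of the feasible $|\alpha|$, which is therefore rational and computable. ∎

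## 5. Proof of Theorem C

For diagonal polynomials, all the carries can be minimized at once.

**Lemma 5.1.** *Let $L_1,\dots,L_n,m\in\mathbb N$ with $m\le\sum_iL_i$. There are integers $0\le l_i\le L_i$ with $\sum_il_i=m$ such that, for all $j\ge0$,*
$$\Big\lfloor\frac m{p^j}\Big\rfloor-\sum_i\Big\lfloor\frac{l_i}{p^j}\Big\rfloor\le\Big(\Big\lfloor\frac m{p^j}\Big\rfloor-\sum_i\Big\lfloor\frac{L_i}{p^j}\Big\rfloor\Big)_+ .$$

*Proof.* If $m=\sum_iL_i$, take $l_i=L_i$. Otherwise there is a largest power $Q\ge1$ of $p$ with $\lfloor m/Q\rfloor<\sum_i\lfloor L_i/Q\rfloor$. By maximality,
$$\sum_ip\lfloor L_i/(pQ)\rfloor\le p\lfloor m/(pQ)\rfloor\le\lfloor m/Q\rfloor<\sum_i\lfloor L_i/Q\rfloor .$$
Choose integers $g_i$ with $p\lfloor L_i/(pQ)\rfloor\le g_i\le\lfloor L_i/Q\rfloor$ and $\sum_ig_i=\lfloor m/Q\rfloor$. After renumbering, $g_1<\lfloor L_1/Q\rfloor$. Put $l_1=Qg_1+(m\bmod Q)$, and $l_i=Qg_i$ for $i>1$. Then $l_i\le L_i$ and $\sum_il_i=m$.

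If $p^j\le Q$, the left side of the asserted inequality is $0$, because $p^j$ divides $l_2,\dots,l_n$. If $p^j>Q$, then $\lfloor l_i/p^j\rfloor=\lfloor L_i/p^j\rfloor$ for all $i$. ∎

*Proof of Theorem C.* Put $N_e=\sum_i\lfloor (p^e-1)/d_i\rfloor$. Since $N_e\ge p^e\lambda-n$, only finitely many summands of $\Psi$ are nonzero on any interval $[0,\lambda']$ with $\lambda'<\lambda$. On such an interval $\Psi$ is a right-continuous step function.

For $q=p^e$ put $L_i=\lfloor (q-1)/d_i\rfloor$. Then $d_il_i<q$ if and only if $l_i\le L_i$, and
$$\sum_i\lfloor L_i/p^j\rfloor=N_{e-j}\qquad(0\le j\le e).\tag{11}$$

*Case 1: $t<\lambda$ and $r\Psi(t)<1$.* Choose $t'\in\mathbb Z[1/p]$ with $t<t'<\lambda$ and $\Psi(t')=\Psi(t)$. Take $q=p^e$ so large that $m=qt'$ is an integer and $m\le N_e$. Let $l$ be given by Lemma 5.1, and put $\alpha=l/q$. By (11), $\kappa(\alpha)\le\Psi(t')$. Hence $\alpha$ is feasible. Theorems E and 3.4 give $\operatorname{ppt}_B^{\mathfrak m}(f)\ge t'>t$, so $f^t\notin\mathfrak mB$.

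*Case 2: $t<\lambda$ and $r\Psi(t)\ge1$.* Take $q=p^e$ so large that all nonzero summands of $\Psi(t)$ have index at most $e$. Put $m=\lfloor qt\rfloor$. By (9), for $m'\le m$ the element $(\langle m\rangle/\langle m'\rangle)P_{m'}(F)$ is an $A$-linear combination of elements
$$\frac{\langle m\rangle}{\prod_i\langle l_i\rangle}\prod_ix_i^{d_il_i},\qquad |l|\le m.$$
We claim that each of these lies in $\mathfrak m_e$. This is clear if some $l_i>L_i$. Otherwise (11) and the nonnegativity of the summands in (8) give
$$\omega(m,l)\ge\sum_{j=0}^ep^j\big(\lfloor p^{e-j}t\rfloor-N_{e-j}\big)_+=q\Psi(t)\ge q/r,$$
so the element lies in $(p,\tau^q)$. By (6), $f^{m/q}\in\mathfrak mS^+$. Hence $f^t\in\mathfrak mB$.

*Case 3: $t\ge\lambda$.* Suppose $f^t\notin\mathfrak mS^+$. Then $f^t\notin\mathfrak mC$. Since $C$ is BCM, the map $S\to C$, $1\mapsto f^t$, does not kill the socle of $H_{\mathfrak m}^{n+1}(S)$, and so it is pure. Thus $S\to S^+$, $1\mapsto f^t$, is pure, which says that the pair $(S,t\operatorname{div}f)$ is $+$-regular.

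Such a pair is klt [BMP, Proposition 6.10]. But let $\Delta=\operatorname{lcm}(d_1,\dots,d_n)$, and take the weighted blow-up of $(x_1,\dots,x_n)$ with weights $\Delta/d_i$. Its exceptional divisor has log discrepancy $\Delta(\lambda-t)\le0$, a contradiction. So $f^t\in\mathfrak mS^+$, and $f^t\in\mathfrak mB$.

This proves the equivalence and the formula for $\operatorname{ppt}(f)$.

Finally let $t<\min(1,\lambda)$. The summand of $\Psi(t)$ with $e=0$ vanishes, and $\lfloor p^et\rfloor-N_e\le n-1$ for all $e$. Only finitely many summands are nonzero, so $\Psi(t)<(n-1)/(p-1)$. As $\operatorname{ppt}(f)\le1$, the last assertion follows. ∎

## 6. Proofs of Theorems B and A

*Proof of Theorem B(1).* Put $S=V[[x_1,\dots,x_n]]$ and $f=\sum_{i\ge1}a_ix_i^{d_i}$, so that $R=S[x_0]/(a_0x_0^{d_0}+f)$.

A repeated prime factor of $f$ would divide $\partial f/\partial x_1$, and so would be $\pi$ or $x_1$ up to a unit. Neither divides $f$, so $f$ is squarefree. By Eisenstein's criterion $R$ is a domain. It is finite over $S$, so $R^+=S^+$. In this ring $x_0^{d_0-1}$ is a unit multiple of $f^t$, where $t=1-1/d_0$.

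We have $t<\sum_{i\ge1}1/d_i$ if and only if $\sum_{i\ge0}1/d_i>1$. Also
$$\lfloor p^et\rfloor=p^e-1-\lfloor (p^e-1)/d_0\rfloor,$$
so $\Psi(t)=\Theta$.

Suppose the numerical conditions hold, and let $B$ be a BCM $R^+$-algebra. It is also a BCM $S^+$-algebra, so $x_0^{d_0-1}\notin\mathfrak mB$ by Theorem C. The ring $R$ is Gorenstein, and the socle of $H_{\mathfrak m}^{n+1}(R)$ is generated by
$$\Big[\frac{x_0^{d_0-1}}{\pi x_1\cdots x_n}\Big].$$
This class is nonzero in $H_{\mathfrak m}^{n+1}(B)$, because $\pi,x_1,\dots,x_n$ is a regular sequence on $B$. Hence $R\to B$ is pure. So $R$ is BCM-regular, and taking $B=C$ shows that it is $+$-regular.

If the conditions fail, Theorem C gives $x_0^{d_0-1}\in\mathfrak mR^+$, whereas $x_0^{d_0-1}\notin\mathfrak mR$. So $R$ is neither $+$-regular nor BCM-regular. ∎

*Proof of Theorem B(2).* Let $g=\sum_{i=0}^na_ix_i^{d_i}$. By [BJP, Proposition 2.8], the quotient of a power series ring over $W$ by a nonzero nonunit $g$ is perfectoid pure if and only if $\operatorname{ppt}(g)=1$. Let $\lambda$ and $\Psi$ now refer to $g$. By Theorem C, the condition is that $\lambda\ge1$ and $\Psi(t)<1$ for all rational $0\le t<1$.

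The $E$-th partial sum of $\Theta$ is at most $\Psi(1-p^{-E})$. This proves necessity.

Conversely, suppose that all partial sums are less than $1$. The $e$-th summand of $\Theta$ is at least $(1-p^{-e})(1-\lambda)$, so $\lambda\ge1$. For $t<1$, the sum $\Psi(t)$ then has finitely many nonzero summands, each bounded by the corresponding summand of $\Theta$. Hence $\Psi(t)<1$. ∎

*Proof of Theorem A.* Apply Theorem B with $r=1$. The condition $\sum_i1/d_i>1$ says $d\le n$, which we now assume. Put
$$\beta_e=p^e-1-(n+1)\Big\lfloor\frac{p^e-1}d\Big\rfloor\le d-1-\Big\lfloor\frac{p^e-1}d\Big\rfloor .$$
Then $\Theta=\sum_{e\ge1}(\beta_e)_+/p^e$. The other two inequalities of Theorem A are equivalent to
$$\beta_2<p,\qquad p\beta_2+\beta_3<p^2.\tag{12}$$
We show that (12) is equivalent to $\Theta<1$.

If $d\le p$, then $\beta_e\le p-1$ for all $e$, and $\beta_e<0$ for $e\gg0$. Both conditions hold.

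If $d\ge p^2$, then $\beta_1=p-1$ and $\beta_2=p^2-1\ge p$. Both conditions fail.

Let $p<d<p^2$. Then $\beta_1=p-1$. For $e\ge4$ we have $\lfloor (p^e-1)/d\rfloor\ge p^2+1>d$, so $\beta_e<0$. Thus $\Theta<1$ if and only if
$$p(\beta_2)_++(\beta_3)_+=\max\{0,\ p\beta_2,\ \beta_3,\ p\beta_2+\beta_3\}<p^2 .$$
Since $\beta_3<d<p^2$, this is (12). ∎

## 7. Two equations involving the uniformizer

**Proposition 7.1.** *If $p\equiv2\pmod3$, then $p^3+x^3+y^3\in W[[x,y]]$ has plus-pure threshold $t_0=1-\frac{p+1}{3p^2}$.*

*Proof.* We use Theorem E. A vector $(\alpha_0,\alpha_1,\alpha_2)$ is feasible if and only if $\alpha_1,\alpha_2<1/3$ and $3\alpha_0+\kappa(\alpha)<1$.

Suppose $\alpha$ is feasible and $|\alpha|\ge t_0$. Then $\lfloor p|\alpha|\rfloor\ge p-1$, while each $\lfloor p\alpha_i\rfloor$ is at most $(p-2)/3$. So $c_1\ge1$. If $c_2\ge1$, then $3\alpha_0<1-1/p-1/p^2$, which gives $|\alpha|<t_0$. If $c_2=0$, then
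$$\lfloor p^2|\alpha|\rfloor=\sum_i\lfloor p^2\alpha_i\rfloor\le\frac{p^2-p-1}3+\frac{2(p^2-1)}3<p^2t_0 .$$
As $p^2t_0$ is an integer, again $|\alpha|<t_0$. This contradiction proves the upper bound.

For the lower bound put $u=(p-2)/3$ and $w=(2p-1)/3$, so that $u+w=p-1$. In base $p$,
$$\frac{p-1}{3p}=0.u\,u\,w\,u\,w\ldots,\qquad \frac13=0.u\,w\,u\,w\,u\ldots .$$
Let $\alpha_0$ and $\alpha_1$ be the truncations of these two numbers to $E\ge2$ digits, and let $\alpha_2=0.uw=(p^2-1)/(3p^2)$. The only nonzero carry is $c_1=1$. So $\kappa(\alpha)=1/p$ and $\alpha$ is feasible. As $E\to\infty$, we have $|\alpha|\to t_0$. ∎

**Proposition 7.2.** *If $r\le p-1$, then $\pi^p+x^p\in V[[x]]$ has plus-pure threshold $t_1=\frac2p-\frac r{p(p-1)}$.*

*Proof.* Here $(\alpha_0,\alpha_1)$ is feasible if and only if $\alpha_1<1/p$ and $p\alpha_0+r\kappa(\alpha)<1$.

Take $\alpha_0=(p-1-r)\sum_{e=2}^Ep^{-e}$ and $\alpha_1=(p-1)\sum_{e=2}^Ep^{-e}$. Then $c_0=0$ and all $c_e\le1$, so $\kappa(\alpha)<1/(p-1)$. Also $p\alpha_0\le1-r/(p-1)$. Thus $\alpha$ is feasible, and $|\alpha|\to t_1$ as $E\to\infty$.

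Conversely let $\alpha$ be feasible, and let $E\ge1$ be least with $c_E=0$. Then
$$p^E\alpha_0<p^{E-1}\Big(1-r\sum_{e=1}^{E-1}p^{-e}\Big),$$
and the right side is an integer. Since $r\sum_{e\ge E}p^{-e}\le p^{1-E}$, it follows that
$$\lfloor p^E\alpha_0\rfloor\le p^{E-1}\Big(1-\frac r{p-1}\Big).$$
Also $\lfloor p^E\alpha_1\rfloor\le p^{E-1}-1$. Because $c_E=0$,
$$p^E|\alpha|<\lfloor p^E\alpha_0\rfloor+\lfloor p^E\alpha_1\rfloor+1\le p^Et_1 .$$
This proves the upper bound. ∎
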